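# Randomization cannot beat ratio 2 for maximum-cost facility location in dimension 100

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized truthful mechanisms that place one facility in $\mathbb R^d$ so as to minimize the maximum distance to $n$ agents. A dictatorship has approximation ratio 2. Known lower bounds approach 2 only as $d\to\infty$. We prove that the optimal ratio tends to exactly 2 as $n\to\infty$ in every fixed dimension $d\ge100$. In the plane we raise the asymptotic lower bound from 1.6054 to 1.674. In every fixed dimension we also give a mechanism with ratio $2-\Omega(n^{-\tau})$ for some $\tau<1$, improving on the known ratios of the form $2-\Theta(1/n)$. The lower bounds apply to the robustness of mechanisms with arbitrary predictions.

## 1. Introduction

There are $n\ge2$ agents. A mechanism maps each reported profile $\mathbf x=(x_1,\dots,x_n)\in(\mathbb R^d)^n$ to a random point $Y_{\mathbf x}\in\mathbb R^d$. Write $|\cdot|$ for the Euclidean norm and set
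$$u_{\mathbf x}(p)=\mathbb E\,|Y_{\mathbf x}-p|.$$
The mechanism is *truthful* (in expectation) if $u_{\mathbf x}(x_i)\le u_{\mathbf x'}(x_i)$ whenever $\mathbf x'$ differs from $\mathbf x$ only in the report of agent $i$. It has *ratio* $\alpha$ if
$$\mathbb E\max_i|Y_{\mathbf x}-x_i|\le\alpha\,\mathrm{OPT}(\mathbf x)\qquad\text{for all }\mathbf x,$$
where $\mathrm{OPT}(\mathbf x)$ is the radius of the smallest ball containing the agents. Let $\alpha^*(d,n)$ be the infimum of the ratios of truthful mechanisms. We assume no anonymity, continuity or invariance.

### Previous results

On the line the optimal ratio is $3/2$, by Procaccia and Tennenholtz [7]. Balkanski, Gkatzelis and Shahkarami [2] determined the optimal trade-off with predictions on the line: consistency $1+\delta$ and robustness $2-\delta$, for $0\le\delta\le1/2$. In the plane they proved a lower bound of $1.118$ and asked to narrow the gap to the upper bound $2-1/n$ of Tang, Yu and Zhao [8].

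The later lower bounds, stated for $n\to\infty$, are as follows.

| Source | Plane | Dimension $d$ |
|---|---|---|
| Gomes, Klumper, Schäfer, Schlöter [4] | $1.577$ | $1+\sqrt{d/(2d+2)}$ |
| Barak, Talgam-Cohen [3] | $1.605$ | $2-O(d^{-1/2})$ |
| Nguyen, Perotin, Simon [6] | $1.6054$ | $2-O(\log d/d)$ |
| Hastings, Ivkov [5] | | $2-e^{-\Theta(\sqrt d)}$ |

The best upper bound in general dimension is $2-1/n$. For $d=2,3$, the bound $2-(3-\sqrt d)/(n+2)$ is proved in [6].

These results do not determine the limiting ratio in any fixed dimension $d\ge2$. Hastings and Ivkov [5] ask whether $2-o_n(1)$ is the correct bound for all $d\ge2$, and whether $2-1/n$ is optimal.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $d\ge100$ and $n\ge2$,
$$\alpha^*(d,n)\ge2-28\,n^{-2/(d+C)}.$$
In particular, $\lim_{n\to\infty}\alpha^*(d,n)=2$ for every $d\ge100$.

**Theorem 2.** For every $d\ge2$, $\ \liminf_{n\to\infty}\alpha^*(d,n)\ge1.674$.

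**Theorem 3.** Let $d\ge2$, $\lambda=1/(700d^2)$ and $\tau=1-\lambda^2/4$. Then for all $n\ge2$,
$$\alpha^*(d,n)\le2-\tfrac{\lambda}{4}\,n^{-\tau}.$$

Theorem 1 answers the first question of [5] in all but finitely many dimensions. Theorem 3 shows that $2-\Theta(1/n)$ is not the optimal ratio in any fixed dimension. The limiting ratio for $2\le d\le99$ remains open. All three improvements concern large $n$, and we have not optimized the exponents.

A mechanism with predictions is *$\beta$-robust* if it has ratio $\beta$ whatever the prediction. Its *consistency* is its ratio when the prediction is correct. Fixing the prediction gives an ordinary truthful mechanism, so Theorems 1 and 2 yield the following.

**Corollary 4.** Suppose a truthful mechanism with predictions of any kind is $\beta$-robust for all $n$. Whatever its consistency, $\beta\ge2$ if $d\ge100$, and $\beta\ge1.674$ if $d\ge2$.

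So in dimension at least 100, unlike on the line, no sacrifice of consistency buys robustness below 2. Theorem 2 also shows that the consistency $1.67$ obtained in the plane in [2] cannot be matched without predictions. The earlier lower bounds did not imply this.

## 2. Two known lemmas

Fix a truthful mechanism with finite ratio $\alpha$. The following lemmas come from [4]; see also [5]. We include their short proofs. Balls $B(p,r)$ are closed.

**Lemma 5.** If $\mathbf x'$ is obtained from $\mathbf x$ by moving some of the agents located at $p$ to arbitrary positions, then $u_{\mathbf x'}(p)\ge u_{\mathbf x}(p)$.

*Proof.* Move them one at a time. Each step is a misreport by an agent whose true location is $p$. ∎

For $0<\varepsilon\le1$, put $N(\varepsilon)=\lfloor(9/\varepsilon)^{d/2}\rfloor$.

**Lemma 6.** If all agents lie in $B(p,r)$ and at least $N(\varepsilon)$ of them are at $p$, then $u_{\mathbf x}(p)\le(\alpha-1+\varepsilon)r$.

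*Proof.* By the usual volume bound, the unit sphere has a $\sqrt\varepsilon$-net of size at most $N(\varepsilon)$. Move agents from $p$ to all points $p+rq$ with $q$ in the net. The new profile $\mathbf x'$ has $\mathrm{OPT}\le r$.

Write any $Y$ as $p-|Y-p|\,\omega$ with $|\omega|=1$. Some $q$ in the net has $\langle q,\omega\rangle\ge1-\varepsilon$, and then
$$|p+rq-Y|\ge\langle p+rq-Y,\omega\rangle\ge|Y-p|+(1-\varepsilon)r.$$
Hence $u_{\mathbf x'}(p)+(1-\varepsilon)r\le\alpha r$. Now apply Lemma 5. ∎

## 3. Proof of Theorem 1

Define the *gain* of a point $p$, relative to a facility at the origin, by
$$g_Y(p)=|p|-|p-Y|,\qquad G_{\mathbf x}(p)=\mathbb E\,g_{Y_{\mathbf x}}(p)=|p|-u_{\mathbf x}(p).$$
Suppose $\alpha\le2-2\varepsilon$. Lemma 6 then gives
$$G_{\mathbf x}(p)\ge\varepsilon|p|\quad\text{if all agents lie in }B(p,|p|)\text{ and at least }N(\varepsilon)\text{ are at }p.\tag{1}$$
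We will construct a profile that violates (1).

As in [3, 5, 6], and earlier on trees [1], we repeatedly split a block of co-located agents and follow a sub-block that the mechanism treats badly. In the earlier Euclidean constructions, the dimension limits the number of rounds. Our construction runs for arbitrarily many rounds in the same 100 coordinates, using two new ingredients.

- All agents stay in the nonnegative orthant. There, the condition $z\in B(p,|p|)$ is preserved when $p$ increases coordinatewise. Agents left behind in earlier rounds therefore cause no error in (1).
- A split brings the block closer to the boundary of the orthant. A second move pushes half of the block back inside and leaves the other half at a point where (1) applies. This move loses less than the split earns.

Throughout this section
$$m=100,\qquad\eta=4/m,\qquad\Lambda=6/5.$$
We regard $\mathbb R^m$ as a coordinate subspace of $\mathbb R^d$ and write $\mathbf 1=e_1+\dots+e_m$. The point $Y$ is always an arbitrary point of $\mathbb R^d$.

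### 3.1 Two inequalities

The first inequality is a variant of the "far directions" lemma of [5]. It does not require the splitting directions to be orthogonal to the current position.

**Lemma 7.** Let $c\in\mathbb R^m\setminus\{0\}$, and put
$$v_j=c+e_j-\tfrac1m\mathbf 1\quad(1\le j\le m),\qquad D=|c|^2+\eta,\qquad x=\frac{D}{|c|^2}\,c.$$
If $|v_j|^2\ge D$ for all $j$, then for every $Y$,
$$\frac1m\sum_{j=1}^m|v_j|\,g_Y(v_j)\le|c|\,g_Y(x).$$

*Proof.* Write $\operatorname{avg}$ for the average over $j$. The vectors $w_j=e_j-\mathbf 1/m$ have mean zero and common squared norm $\sigma^2=1-1/m$. They satisfy $\operatorname{avg}\langle w_j,z\rangle^2\le|z|^2/m$ for every $z\in\mathbb R^d$.

Put $a_j=|v_j|$ and $\delta_j=|v_j-Y|$, and let
$$A=\operatorname{avg}a_j^2=|c|^2+\sigma^2,\qquad B=\operatorname{avg}\delta_j^2=|c-Y|^2+\sigma^2,\qquad M=\operatorname{avg}a_j\delta_j.$$
Let $R=\sqrt{B/A}>0$ and $z=(c-Y)-R^2c$. Expanding the squares gives
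$$\delta_j^2-R^2a_j^2=2\langle w_j,z\rangle$$
and
$$|z|^2-R^2|Y|^2=(1-R^2)\bigl(|c-Y|^2-R^2|c|^2\bigr)=-(1-R^2)^2\sigma^2\le0.$$
Since $(\delta_j+Ra_j)^2\ge R^2D$, it follows that
$$B-\frac{M^2}{A}=\min_t\operatorname{avg}(\delta_j-ta_j)^2\le\operatorname{avg}(\delta_j-Ra_j)^2\le\frac{4|z|^2}{mR^2D}\le\frac{\eta|Y|^2}{D}.$$
Therefore
$$\frac{M^2}{A}\ge A-2\langle c,Y\rangle+\frac{|c|^2}{D}|Y|^2=(A-D)+\frac{|c|^2}{D}|x-Y|^2.$$
By hypothesis $A\ge D$. Multiply by $A=(A-D)+D$ and apply Cauchy–Schwarz to get
$$M\ge A-D+|c|\,|x-Y|.$$
Thus $A-M\le D-|c|\,|x-Y|$. This is the claim, because $D=|c|\,|x|$. ∎

The second inequality is a form of Ptolemy's inequality.

**Lemma 8.** For each $Y$ there is a concave function $W_Y$ on $\mathbb R^m\times\mathbb R$ such that
$$W_Y(v,D)=|v|\,g_Y\!\left(\frac{D}{|v|^2}\,v\right)\qquad\text{whenever }v\ne0,\ D>0.$$

*Proof.* Take
$$W_Y(v,D)=D-\sqrt{D^2-2D\langle v,Y\rangle+|v|^2|Y|^2}.$$
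The expression under the root is a positive semidefinite quadratic form in $(v,D)$. Its square root is a seminorm, and hence is convex. ∎

### 3.2 Parameters

For $b>0$ define
$$b'=\Lambda\Bigl(b+\frac1m\Bigr),\qquad\theta=\frac b{b'},\qquad\zeta=\theta mb'^2+\frac{\theta\Lambda^2\eta}{1-\theta},\qquad\kappa=1-\frac{11}{36}\zeta.$$
Always $0<\theta<1$ and $\zeta>0$. We need $\kappa>1/2$ and the three inequalities
$$(2\kappa-1)-\tfrac{12}{5}(1-\kappa)>0,\tag{2}$$
$$\tfrac{25}{11}(2\kappa-1)-2(1-\kappa)\bigl(\tfrac56+6b\bigr)-1-mb^2>0,\tag{3}$$
$$\tfrac{36}{11}(2\kappa-1)-12(1-\kappa)b'-mb'^2-\Lambda^2\eta>0.\tag{4}$$

At $b=1/20$ we have $b'=9/125$, $\theta=25/36$, $\zeta=27/55$ and $\kappa=17/20$. The left sides of (2)–(4) are then
$$\frac{17}{50},\qquad\frac{35}{22}-\frac{17}{50}-\frac54=\frac1{1100},\qquad\frac{126}{55}-\frac{441}{625},$$
and all are positive. By continuity we can fix an absolute constant $b\in(0.05,0.06)$ for which $\kappa>1/2$ and (2)–(4) still hold. Because $b>1/20$,
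$$\gamma:=\theta\Lambda^2=\frac{\Lambda b}{b+1/m}>1.\tag{5}$$

### 3.3 The geometry of one round

Call $Q\in\mathbb R^m$ *admissible* if
$$Q=\sum_{s\ge1}\Lambda^{-s}e_{i_s}$$
for some sequence of indices $i_s\in\{1,\dots,m\}$, with repetitions allowed. Such a $Q$ is nonnegative, and its coordinates sum to 5. If $Q$ is admissible, then so is $(Q+e_i)/\Lambda$ for every $i$.

Since $\sum_{s\ge1}\Lambda^{-2s}=25/11$, we have
$$X:=|Q|^2-\frac{25}{11}=\sum_j\Bigl(Q_j^2-\sum_{s:\,i_s=j}\Lambda^{-2s}\Bigr).$$
The $j$th summand is nonnegative and is at least $Q_j(Q_j-5/6)$. Hence
$$X\ge0,\qquad Q_j\le\tfrac56+\tfrac65X\quad\text{for all }j.\tag{6}$$

For admissible $Q$ define
$$c(Q)=Q+\Bigl(b+\frac1m\Bigr)\mathbf 1,\qquad x(Q)=\Bigl(1+\frac{\eta}{|c(Q)|^2}\Bigr)c(Q).$$
For any nonnegative $P\in\mathbb R^m$ define
$$K(P)=\{z\in\mathbb R^m:\ z\ge0,\ |z|^2\le2\kappa\langle z,P\rangle\}.$$
Inequalities between vectors are coordinatewise. Directly from the definition, $K(tP)=tK(P)$ for $t>0$, and
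$$P\le P'\ \Rightarrow\ K(P)\subseteq K(P'),\qquad p\ge\kappa P\ \Rightarrow\ K(P)\subseteq B(p,|p|).\tag{7}$$

**Lemma 9.** Let $Q$ be admissible, and put $v_j=Q+e_j+b\mathbf 1$ for $1\le j\le m$. Fix an index $i$, and put
$$P=Q+e_i,\qquad Q'=P/\Lambda,\qquad x'=\Lambda\,x(Q'),\qquad y=\Bigl(1-\frac{\zeta}{|P|^2}\Bigr)P.$$
Then:

- **(a)** $y\ge\kappa P$, and the points $v_1,\dots,v_m,x',y$ all lie in $K(P)$.
- **(b)** For every $Y$, $\ \frac1m\sum_j|v_j|\,g_Y(v_j)\le|c(Q)|\,g_Y(x(Q))$.
- **(c)** For every $Y$, $\ |v_i|\,g_Y(v_i)\ge\theta\Lambda|c(Q')|\,g_Y(x')+(1-\theta)|P|\,g_Y(y)$.

*Proof.* The coordinates of $P$ sum to 6, and $|P|^2\ge|Q|^2+1\ge36/11$. Put
$$c'=\Lambda c(Q')=P+b'\mathbf 1,\qquad D'=|c'|^2+\Lambda^2\eta,$$
so that $x'=D'c'/|c'|^2$.

(a) By the definition of $\kappa$, we have $y=tP$ with $\kappa\le t\le1<2\kappa$. So $y\ge\kappa P$ and $y\in K(P)$.

For $v_j$ we have
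$$|v_j|^2=|Q|^2+2Q_j+1+12b+mb^2,\qquad\langle v_j,P\rangle\ge|Q|^2+Q_j+6b.$$
Therefore
$$2\kappa\langle v_j,P\rangle-|v_j|^2\ge(2\kappa-1)|Q|^2-2(1-\kappa)(Q_j+6b)-1-mb^2.$$
By (6), this is at least $X$ times the left side of (2), plus the left side of (3). It is therefore positive, and $v_j\in K(P)$.

The condition $x'\in K(P)$ is equivalent to $D'\le2\kappa\langle c',P\rangle$. It holds by (4), since
$$2\kappa\langle c',P\rangle-D'=(2\kappa-1)|P|^2-12(1-\kappa)b'-mb'^2-\Lambda^2\eta.$$

(b) We have $v_j=c(Q)+e_j-\mathbf 1/m$ and
$$|v_j|^2-|c(Q)|^2=2\Bigl(Q_j-\frac5m\Bigr)+1-\frac1m\ge0.89>\eta.$$
So Lemma 7 applies.

(c) Since $\theta b'=b$, we have $v_i=\theta c'+(1-\theta)P$. Using $|c'-P|^2=mb'^2$ and the definition of $\zeta$,
$$|v_i|^2=\theta|c'|^2+(1-\theta)|P|^2-\theta(1-\theta)mb'^2=\theta D'+(1-\theta)(|P|^2-\zeta).$$
Thus
$$(v_i,\,|v_i|^2)=\theta\,(c',\,D')+(1-\theta)\,(P,\,|P|^2-\zeta).$$
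Apply the concave function $W_Y$ of Lemma 8 to this identity. ∎

Since $g_Y(tp)=t\,g_{Y/t}(p)$ for $t>0$, parts (b) and (c) remain true when every argument of $g_Y$ is multiplied by the same $t>0$.

### 3.4 The iteration

Let $0<\varepsilon\le1/2$ and $N=N(\varepsilon)$, and let $T$ be the least integer with $\gamma^T>14/\varepsilon$. Suppose that $n\ge200^TN$ and that a truthful mechanism has ratio $\alpha\le2-2\varepsilon$.

For $t=0,\dots,T$ we construct an admissible $Q^t$ and a profile $\mathbf x^t$ such that:

1. all agents lie in $\Lambda^tK(Q^t)$;
2. a block of $200^{T-t}N$ agents is located at $\Lambda^tx(Q^t)$.

We will show that the quantity
$$\Phi_t=\Lambda^{-t}\,|c(Q^t)|\;G_{\mathbf x^t}\bigl(\Lambda^tx(Q^t)\bigr)$$
satisfies $\gamma\Phi_{t+1}\le\Phi_t$.

**Start.** Take $Q^0=5e_1$ and put all agents at $x(Q^0)$. Apply Lemma 9(a) with $Q=Q^0$ and $i=1$. Here $Q'=Q^0$, so the lemma gives $x(Q^0)\in K(Q^0)$. Also,
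$$\Phi_0\le|c(Q^0)|\,|x(Q^0)|=|c(Q^0)|^2+\eta<28.$$

**First move.** Given $\mathbf x^t$ with $t<T$, use the notation of Lemma 9 with $Q=Q^t$. Divide the block equally among the 100 points $\Lambda^tv_j$, and call the resulting profile $\mathbf z$. By Lemma 5, the gain at $\Lambda^tx(Q)$ does not increase. Taking expectations in Lemma 9(b), we find an index $i$ with
$$\Lambda^{-t}|v_i|\,G_{\mathbf z}(\Lambda^tv_i)\le\Phi_t.\tag{8}$$

**Second move.** Define $P,Q',x',y$ using this index $i$. Move half of the sub-block at $\Lambda^tv_i$ to $\Lambda^tx'$ and the other half to $\Lambda^ty$. Call the result $\mathbf x^{t+1}$, and put $Q^{t+1}=Q'$.

By (7) and Lemma 9(a), all agents now lie in $\Lambda^tK(P)=\Lambda^{t+1}K(Q^{t+1})$. So both invariants hold at time $t+1$.

By Lemma 5, inequality (8) remains true with $\mathbf x^{t+1}$ in place of $\mathbf z$. Taking expectations in Lemma 9(c) then gives
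$$\Phi_t\ge\theta\Lambda^2\,\Phi_{t+1}+(1-\theta)\Lambda^{-t}|P|\;G_{\mathbf x^{t+1}}(\Lambda^ty).$$
At least $N$ agents are at $\Lambda^ty$. Since $y\ge\kappa P$, (7) shows that all agents lie in $B(\Lambda^ty,|\Lambda^ty|)$. By (1), the last term is nonnegative. Hence $\gamma\Phi_{t+1}\le\Phi_t$.

**Contradiction.** After $T$ rounds, $\Phi_T\le28\gamma^{-T}<2\varepsilon$. On the other hand $x(Q^T)\ge\kappa Q^T$, so (1) applies at $\Lambda^Tx(Q^T)$ and gives
$$\Phi_T\ge\varepsilon\,|c(Q^T)|\,|x(Q^T)|\ge\varepsilon|Q^T|^2>2\varepsilon.$$
This contradiction shows that $\alpha^*(d,n)\ge2-2\varepsilon$ whenever $n\ge200^TN$.

**Counting agents.** Put $C_1=\log_\gamma200$ and $C=2C_1+4$. Then
$$200^TN\le200\,(14/\varepsilon)^{C_1}(9/\varepsilon)^{d/2}\le(14/\varepsilon)^{(d+C)/2}.$$
Take $\varepsilon=14\,n^{-2/(d+C)}$. If $\varepsilon\le1/2$, the argument above proves the stated bound. Otherwise the bound is below 1 and holds trivially. A dictatorship gives $\alpha^*(d,n)\le2$, so the limit is 2. ∎

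## 4. Proof of Theorem 2

We choose a profile in which the expected cost of a large block of agents, relative to the radius of an enclosing disk, is nearly as large as possible. Small perturbations then give a first-order and a second-order constraint on the facility. We combine these through the following pointwise inequality. A pointwise certificate of a similar kind is used in [6] for invariant two-agent mechanisms.

**Lemma 10.** Let $\delta>0$, $\nu\in[-1,1]$ and $a=\sqrt{1-2\delta\nu+\delta^2}$. Then
$$F:=a+\frac9{10}\nu+\frac{\nu^2}{2\delta}-\frac7{10}\delta\ \ge\ 0.674.$$

*Proof.* Put $s=\delta-2\nu$. Then $a^2=1+s\delta$, $\ \delta\le1+a$, and
$$F=a-\frac7{10}s-\frac\delta8+\frac{s^2}{8\delta}.$$

*Case $s\le0$.* Here $a\le1$ and $-s=(1-a^2)/\delta\ge1-a$. Therefore
$$F\ge a+\frac7{10}(1-a)-\frac{1+a}8+\frac{(1-a)^2}{8(1+a)}=0.674+\frac{0.3a^2-0.174a+0.026}{1+a}.$$
The numerator is positive, because $0.174^2<4\cdot0.3\cdot0.026$.

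*Case $s>0$.* Put $w=\sqrt{s\delta}$ and $q=\sqrt{s/\delta}$. Since $a^2=1+w^2$, Cauchy–Schwarz gives
$$a-tw\ge\sqrt{1-t^2}\qquad(0\le t\le1).$$
If $q\le1/4$, then $s\le w/4$. Together with $\delta\le1+a$, this gives
$$F\ge\frac78\Bigl(a-\frac w5\Bigr)-\frac18\ge\frac78\sqrt{\frac{24}{25}}-\frac18>0.73.$$
If $q\ge1/4$, write $F=a-\varphi(q)w$, where
$$\varphi(q)=\frac{7q}{10}+\frac1{8q}-\frac{q^3}8,\qquad\varphi'(q)=-\frac{(3q^2-5)(5q^2-1)}{40q^2}.$$
On $[1/4,\infty)$ the maximum of $\varphi$ is attained at $1/4$ or at $\sqrt{5/3}$. We have $\varphi(1/4)<0.675$ and $\varphi(\sqrt{5/3})=\sqrt{289/540}>0.675$. Hence $F\ge\sqrt{251/540}>0.68$. ∎

*Proof of Theorem 2.* Fix $h\in(0,1/2]$, and put $\varepsilon=h^3$, $N=N(\varepsilon)$ and $J=\lceil2/\varepsilon\rceil$. We show that if $n\ge8^JN$, then every truthful mechanism has ratio $\alpha\ge1.674-10h$. We may assume $\alpha\le2$.

**A nearly extremal profile.** Fix a plane in $\mathbb R^d$. For $1\le k\le n$, let $\beta_k$ be the supremum of $u_{\mathbf x}(p)/R$ over all $\mathbf x$, $p$ and $R>0$ such that $\mathbf x$ lies in a disk of radius $R$ in this plane and has at least $k$ agents at $p$.

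The numbers $\beta_k$ are nonincreasing and lie in $[0,2]$. So some $k\in\{N,8N,\dots,8^{J-1}N\}$ satisfies $\beta_{8k}\ge\beta_k-\varepsilon$. Choose a profile, an enclosing disk of radius $R$, and a point $p$ holding at least $8k$ agents, with $u_{\mathbf x}(p)/R\ge\beta_k-2\varepsilon$. Choose coordinates and the unit of length so that this disk is the unit disk in $\operatorname{span}(e_1,e_2)$.

Move $4k$ agents from $p$ to each endpoint of a chord through $p$. By Lemma 5 and the convexity of expected distance, one endpoint has expected distance at least $\beta_k-2\varepsilon$ from the facility. Rotate coordinates so that this endpoint is $e_1$.

**The perturbation.** Move $k$ agents from $e_1$ to each of the four points
$$0,\qquad z_0=(1+h^2/2)e_1,\qquad z_\pm=e_1\pm he_2.$$
Let $Y$ and $u$ refer to the resulting profile. By Lemma 5, $u(e_1)\ge\beta_k-2\varepsilon$.

All agents lie in the disk with center $(h^2/4)e_1$ and radius $1+h^2/4$. For $z\in\{z_0,z_+,z_-\}$ we therefore have $u(z)\le\beta_k(1+h^2/4)$, and so
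$$u(z)-u(e_1)\le\frac{h^2}4\,u(e_1)+3h^3.\tag{9}$$

Write $Y=e_1-\delta\omega$ with $\delta\ge0$ and $|\omega|=1$, and put $\nu=\omega_1$. Then $u(e_1)=\mathbb E\delta$, and
$$|z_0-Y|\ge\langle z_0-Y,\omega\rangle=\delta+\frac{h^2}2\nu.$$
Also $|z_\pm-Y|^2=(\delta\pm h\omega_2)^2+h^2(1-\omega_2^2)$. By convexity and $1-\omega_2^2\ge\nu^2$,
$$\frac{|z_+-Y|+|z_--Y|}2\ge\sqrt{\delta^2+h^2\nu^2}\ge\delta+\frac{h^2\nu^2}{2\delta+h}.$$
Combining these two bounds with (9) gives
$$\mathbb E\nu\le\tfrac12\mathbb E\delta+6h,\qquad\mathbb E\frac{\nu^2}{2\delta+h}\le\tfrac14\mathbb E\delta+3h.\tag{10}$$

**Conclusion.** Apply Lemma 10 with $\delta+h/2$ in place of $\delta$. The corresponding value of $a$ is $|Y-(h/2)\omega|\le|Y|+h/2$. Hence
$$0.674\le|Y|+\frac h2+\frac9{10}\nu+\frac{\nu^2}{2\delta+h}-\frac7{10}\delta.$$
Take expectations and use (10). The terms in $\mathbb E\delta$ cancel, because $\frac9{20}+\frac14=\frac7{10}$. This leaves $u(0)\ge0.674-9h$.

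At least $N$ agents are at $0$, and all agents lie in $B(0,1+h^2/2)$. Lemma 6 gives
$$u(0)\le(\alpha-1+h^3)(1+h^2/2)\le\alpha-1+h.$$
Thus $\alpha\ge1.674-10h$. Since $h$ can be arbitrarily small, the theorem follows. ∎

## 5. Proof of Theorem 3

Let $L$ be a positive integer random variable with generating function
$$\mathbb E z^L=1-(1-z)^\tau.$$
This is the Sibuya distribution. Draw $L$ agents uniformly with replacement. For a set containing a fraction $\pi$ of the agents, the number of draws from that set has generating function $1-\pi^\tau(1-z)^\tau$. Hence
$$\Pr[\text{at least one draw}]=\pi^\tau,\qquad\Pr[\text{at least two draws}]=(1-\tau)\pi^\tau.\tag{11}$$

**The mechanism.** All random choices are independent.

1. Draw $L$ agents as above, and draw a uniformly random unit vector $\omega$.
2. Let $H$ be the maximum of $0$ and the numbers $\langle x_i-x_1,\omega\rangle$ over the drawn agents $i$.
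3. Let $S=1/2$ with probability $3/4$, and $S=3/2$ with probability $1/4$. Put $Z=x_1+SH\omega$.
4. Output $x_1$ or $Z$, each with probability $1/2$.

### 5.1 Truthfulness

Consider an agent $i\ne1$, and condition on the draws and on $\omega$. If she is not drawn, her report has no effect.

Otherwise, put $a=\langle x_i-x_1,\omega\rangle$, where $x_i$ is her true location. Her distance to $x_1+t\omega$ is $\phi(t-a)$ for an even convex function $\phi$. As a function of $H\in\mathbb R$, her expected distance to $Z$ is
$$f(H)=\tfrac34\,\phi(a-H/2)+\tfrac14\,\phi(3H/2-a)\ge\phi(a/2)=f(a).$$
So $f$ is convex and is minimized at $a$. Her reports can produce only values $H\ge H_0$, where $H_0$ is determined by the other agents. The truthful report produces $\max(H_0,a)$, which minimizes $f$ on this range.

Now consider agent 1. For fixed random choices, $Z$ is a 1-Lipschitz function of $x_1$. Indeed, the component of $x_1$ orthogonal to $\omega$ is unchanged. Its component along $\omega$ is transformed by a continuous piecewise linear map with slopes $1$ and $1-S$.

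A misreport at distance $\delta$ therefore saves her at most $\delta$ when $Z$ is output. It costs her exactly $\delta$ when her report is output. So she cannot gain.

### 5.2 The ratio

If $\mathrm{OPT}=0$, the mechanism outputs the common location. Otherwise, scale so that the smallest enclosing ball is $B(o,1)$. The expected maximum cost is at most
$$1+\tfrac12|x_1-o|+\tfrac12\,\mathbb E|Z-o|.\tag{12}$$
By the Lipschitz property, (12) does not decrease when $x_1$ is moved radially to the boundary of this ball. Make this move, and take the new $x_1$ as the origin. Then $|o|=1$, and every agent location $p$ satisfies $|p|^2\le2\langle p,o\rangle$. Some agent has norm greater than 1, because the smallest ball enclosing the original profile is unique.

Condition on the draws. Let $r_1\ge r_2$ be the two largest norms among the drawn locations, counted with multiplicity, with $r_2=0$ if $L=1$. We claim that
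$$\mathbb E_{\omega,S}|Z-o|\le1+r_1r_2-\lambda r_1^2.\tag{13}$$

This is clear if $r_1=0$. Otherwise, let $z$ be a drawn location of norm $r_1$. Put $\chi=\langle o,\omega\rangle$ and
$$\xi=|Z-o|^2-1=SH(SH-2\chi).$$
Since $|Z-o|\le4$,
$$|Z-o|=1+\frac\xi2-\frac{\xi^2}{2(1+|Z-o|)^2}\le1+\frac\xi2-\frac{\xi^2}{50}.\tag{14}$$

**First moment.** Since $\mathbb ES=\mathbb ES^2=3/4$, we have $\mathbb E\xi=\frac34\mathbb E(H^2-2H\chi)$. Moreover,
$$\mathbb EH^2\le\mathbb E\langle z,\omega\rangle_+^2+r_2^2=\frac{r_1^2}{2d}+r_2^2.$$

Let $p(\omega)$ maximize $\langle p,\omega\rangle$ over the origin and the drawn locations. Extended homogeneously to $\mathbb R^d$, the function $H$ is Lipschitz and has gradient $p$ almost everywhere. Gaussian integration by parts gives the classical Steiner point identity
$$d\,\mathbb E[H\omega]=\mathbb E\,p(\omega).$$

We also use the bound $\Pr[0<\omega_1\le t]\le\sqrt d\,t$, which is trivial for $t\ge1/2$. For $t<1/2$, write $\omega=g/|g|$ with $g=(g_1,g')$ standard Gaussian. The event implies $0<g_1\le2t|g'|$, which has probability at most $2t\,\mathbb E|g'|/\sqrt{2\pi}\le\sqrt d\,t$.

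Since $p(\omega)=z$ whenever $\langle z,\omega\rangle>r_2$, we obtain
$$2\,\mathbb E[H\chi]=\frac2d\,\mathbb E\langle p(\omega),o\rangle\ge\frac1d\,\mathbb E|p(\omega)|^2\ge\frac{r_1^2}d\Bigl(\frac12-\sqrt d\,\frac{r_2}{r_1}\Bigr).$$
Consequently,
$$\mathbb E\xi\le\tfrac34\bigl(r_2^2+r_1r_2/\sqrt d\bigr)\le2r_1r_2.$$

**Second moment.** Averaging over $S$ gives
$$\mathbb E_S\,\xi^2=\tfrac3{16}H^2\bigl(7H^2-20H\chi+16\chi^2\bigr)\ge\tfrac9{28}H^2\chi^2.$$
By $H\ge\langle z,\omega\rangle_+$ and the fourth-moment formula for the sphere,
$$\mathbb E[H^2\chi^2]\ge\frac{|z|^2+2\langle z,o\rangle^2}{2d(d+2)}\ge\frac{r_1^2}{4d^2}.$$
So $\mathbb E\xi^2/50\ge9r_1^2/(5600d^2)\ge\lambda r_1^2$. Substituting both moment bounds into (14) proves (13).

**Averaging over the draws.** Apply (11) to the set of agents of norm greater than $t$, for each $t\ge0$. This gives $\Pr[r_2>t]=(1-\tau)\Pr[r_1>t]$ and $\Pr[r_1>1]\ge n^{-\tau}$. Hence
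$$\mathbb Er_2^2=(1-\tau)\,\mathbb Er_1^2,\qquad\mathbb Er_1^2\ge n^{-\tau}.$$
By (13), Cauchy–Schwarz and $\sqrt{1-\tau}=\lambda/2$,
$$\mathbb E|Z-o|\le1+\bigl(\sqrt{1-\tau}-\lambda\bigr)\mathbb Er_1^2\le1-\tfrac\lambda2\,n^{-\tau}.$$
Substituting into (12) gives the ratio $2-\frac\lambda4n^{-\tau}$. ∎

## References

1. N. Alon, M. Feldman, A. D. Procaccia, M. Tennenholtz. Strategyproof approximation of the minimax on networks. *Mathematics of Operations Research* 35(3):513–526, 2010.
2. E. Balkanski, V. Gkatzelis, G. Shahkarami. Randomized strategic facility location with predictions. arXiv:2409.07142, 2024.
3. Z. Barak, I. Talgam-Cohen. Ex-ante versus ex-post: egalitarian facility location mechanism design. arXiv:2608.14499, 2026.
4. R. Gomes, S. Klumper, G. Schäfer, J. Schlöter. Improved lower bounds and output augmentation for facility location mechanisms. arXiv:2607.20196, 2026.
5. J. Hastings, M. Ivkov. Maximum-cost strategic facility location: the limits of randomization. arXiv:2608.16019, 2026.
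6. K. T. Nguyen, L. Perotin, B. Simon. Strategic facility location in Euclidean spaces. arXiv:2609.05132, 2026.
7. A. D. Procaccia, M. Tennenholtz. Approximate mechanism design without money. *ACM Transactions on Economics and Computation* 1(4), 2013.
8. P. Tang, D. Yu, S. Zhao. Characterization of group-strategyproof mechanisms for facility location in strictly convex space. *Proceedings of the 21st ACM Conference on Economics and Computation*, 2020.
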